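\documentclass[10pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\IDiam}{IDiam}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DGL}{DGL}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\FFL}{FFL}
\DeclareMathOperator{\FFFL}{FFFL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Filling length, gallery length, and mapping tori]{Filling length, gallery length, and mapping tori of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group with linear gallery length and quadratic filling length. So the equivalence of these invariants, predicted by the duality conjectures of Gersten and Riley, fails. We also construct finitely presented groups whose filling length and free filling length functions are inequivalent, which solves a problem of Bridson and Riley. In both cases we attain the largest possible gap.

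\smallskip
\noindent 2020 Mathematics Subject Classification: 20F65, 20F36, 20F06.

\noindent \emph{Key words and phrases:} filling length, gallery length, central extension, right-angled Artin group, mapping torus.
\end{abstract}

\maketitle

\section{Results}\label{sec:results}

How long must a loop become while it is being contracted? For a finitely presented group the answer is recorded by Gromov's \emph{filling length function} \cite{Gromov}. Its value $\FL(n)$ is the least $L$ such that every loop of length at most $n$ in the Cayley 2-complex contracts to its basepoint through loops of length at most $L$. It measures the space needed to reduce a word to the empty word, as the Dehn function $\Area(n)$ measures the time.

We compare filling length with two of its close relatives. As usual, $f\preceq g$ means that $f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$ and all $n$, and $f\simeq g$ means that $f\preceq g\preceq f$. Full definitions of the filling functions are in Section~\ref{sec:prelim}.

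The first relative is \emph{gallery length} $\GL$, which measures the diameter of the dual graph of a van Kampen diagram. The \emph{intrinsic diameter} $\IDiam$ measures that of its 1-skeleton, and $\DGL$ measures the sum of the diameters of a spanning tree and its dual tree. The functions $\GL$ and $\DGL$ are taken with respect to \emph{fat} presentations, which every finitely presented group has.

\begin{theorem*}[Gersten--Riley \cite{GR02,GR05,GR06}]
For every fat finite presentation,
\[
\IDiam(n)\ \preceq\ \GL(n)\ \preceq\ \DGL(n)\ \simeq\ \FL(n)\ \preceq\ (\GL(n)+n)^2 .
\]
\end{theorem*}

In \cite{GR05}, Gersten and Riley conjectured that planar graphs have dual pairs of spanning trees of nearly optimal diameters, and showed that this would give $\GL\simeq\FL$ for all finitely presented groups. Riley and Thurston \cite{RT} disproved the conjecture for graphs. That leaves the question for groups open, because a word bounding one of their diagrams may bound a better diagram as well.

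The second relative is \emph{free filling length} $\FFL$, for which the contracting loop need not keep its basepoint. If the loop may also break into several loops, one gets \emph{fragmenting free filling length} $\FFFL$.

\begin{theorem*}[Bridson--Riley \cite{BR}]
Up to $\simeq$, the functions $\FL$, $\FFL$ and $\FFFL$ are quasi-isometry invariants of finitely presented groups. For each finite presentation there is $C>1$ such that
\[
\FFFL(n)\ \le\ \FFL(n)\ \le\ \FL(n)\ \preceq\ C^{\FFL(n)} .
\]
\end{theorem*}

Bridson and Riley gave a group that separates $\FFFL$ from the other two functions, and in which $\FL$ and $\FFL$ differ on a particular sequence of words. They asked whether the \emph{functions} $\FL$ and $\FFL$ can be inequivalent \cite[Open problem~1.1]{BR}.

To our knowledge both questions have remained open. We answer them.

\begin{theorem}\label{thm:gallery}
There is a finitely presented group $G$ with
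\[
\IDiam(n)\simeq\GL(n)\simeq n,\qquad \FFFL(n)\simeq\FFL(n)\simeq\FL(n)\simeq\DGL(n)\simeq n^2,\qquad \Area(n)\simeq 2^n .
\]
\end{theorem}

The group $G$ is the kernel of a map onto $\Z$ from a mapping torus of an infinitely generated right-angled Artin group (`RAAG').

For the second theorem, let $K_1=\langle a,b\mid a^b=a^2\rangle$ and $K_2=\langle a,b,c\mid a^b=a^2,\ b^c=b^2\rangle$. For $r=1,2$ let
\[
H_r\ =\ \langle\, K_r,\,x,\,y,\,t\ \mid\ [x,y]=1,\ \ x^t=x^a,\ \ y^t=y,\ \ g^t=g\text{ for each generator $g$ of }K_r\,\rangle .
\]

\begin{theorem}\label{thm:free}
Filling length and free filling length are inequivalent in both of these groups:
\begin{enumerate}
\item $H_1$ has $\FL(n)\simeq\IDiam(n)\simeq 2^n$ and $\FFL(n)\preceq n^2$;
\item $H_2$ has $\FL(n)\simeq\IDiam(n)\simeq 2^{2^n}$ and $\FFL(n)\simeq 2^n$.
\end{enumerate}
\end{theorem}

Thus $G$ attains the quadratic bound of Gersten and Riley, and $H_2$ attains the exponential bound of Bridson and Riley. Since $\IDiam\preceq\GL$, the groups $G$ and $H_1$ together give:

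\begin{corollary}
Neither $\GL\preceq\FFL$ nor $\FFL\preceq\GL$ holds for all finitely presented groups. The same is true with $\FFFL$ in place of $\FFL$.
\end{corollary}

The two standard lower bounds for filling length are diameter and the logarithm of area. Both are also lower bounds for gallery length, so neither can prove Theorem~\ref{thm:gallery}. In this respect the theorem asks for more than a separation of $\FL$ from $\IDiam$ (cf.\ \cite[Open problem~1.2]{BR}). We obtain a third lower bound by counting charges in a central extension.

Our method needs large area, and we do not know whether $\GL\simeq\FL$ for groups with polynomial Dehn function. We also do not know whether linear $\FFL$ forces linear $\FL$.

\section{Overview}

Section~\ref{sec:prelim} fixes definitions and records the results we quote. Section~\ref{sec:charges} shows how charges bound filling length from below. Theorem~\ref{thm:gallery} is proved in Section~\ref{sec:G} and Theorem~\ref{thm:free} in Section~\ref{sec:H}. These two sections are independent of each other.

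Following Pueschel and Riley \cite{PR}, we describe mapping tori of RAAGs in terms of charges. They use the electrostatic model of \cite{GR05}, in which a central extension places charges on the 2-cells of a diagram. They improve on the general estimate by showing that few charges have to be carried far, because most 2-cells are uncharged or are neutralized by a partner along a corridor. They use this scarcity of charges to bound area from above. We count charges to bound filling length from below.

In $G$ there is a loop of length comparable to $j$ whose charge is exponential in $j$. When it is contracted, its charge falls to zero in bounded jumps and so takes exponentially many values. On the other hand, we reduce an arbitrary loop of length $L$ one corridor at a time, and find that nearly all the charge cancels. What survives is a sum of standard charges, of exponents $j_1,j_2,\dots$ with $\sum(|j_i|+1)=O(L)$. Such sums are counted by partitions, so there are only $e^{O(\sqrt L)}$ of them. The contracting loop must therefore reach length of order $j^2$. The same reduction produces diagrams of linear diameter and exponential area, and this gives linear gallery length.

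The group $G$ is a variant of the Bestvina--Brady groups \cite{BB}. Its relators $\theta(\gamma)$ are modeled on those of Dicks and Leary \cite{DL}, and Leary \cite{Leary} treated such relators one height at a time. The routes of Section~\ref{sec:routes} push paths into a level set, in the spirit of \cite{ABDDY}. Brady, Guralnik and Lee \cite{BGL} earlier modified RAAGs to get kernels with exponential Dehn function.

The group $H_1$ is the group of Bridson and Riley \cite{BR} with one relation added, namely $b^t=b$. The words we use for the lower bound are theirs. The added relation makes the whole group a mapping torus of a slowly growing automorphism. Then \emph{every} loop, not just a chosen one, can be slid a great distance in the $t$-direction while staying short.

\section{Preliminaries}\label{sec:prelim}

We use $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The length of a word, or the reduced length of an element of a free group, is written $|w|$. The sup-norm on $\R^k$ is $\|\cdot\|$.

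\subsection{Filling functions}

See \cite{Riley} for a survey. Fix a finite presentation $\langle X\mid\mathcal R\rangle$, and call a word \emph{null} if it represents the identity.

For a van Kampen diagram $\Delta$, let $\Area(\Delta)$ be the number of 2-cells and $\IDiam(\Delta)$ the diameter of the 1-skeleton. Let $\GL(\Delta)$ be the diameter of the dual graph, which includes a vertex for the outer face. A spanning tree $T$ of the 1-skeleton determines a spanning tree $T^*$ of the dual graph, formed by the edges dual to those outside $T$. The least value of $\operatorname{diam}T+\operatorname{diam}T^*$ is $\DGL(\Delta)$. For a null word $w$, each of these quantities is defined by minimizing over all diagrams for $w$.

A \emph{move} on a word inserts or deletes a pair of adjacent inverse letters, or replaces a subword $u$ by $v$ where $uv^{-1}$ is a cyclic conjugate of a word in $\mathcal R^{\pm1}$. The number $\FL(w)$ is the least $L$ such that moves take $w$ to the empty word through words of length at most $L$. For $\FFL(w)$, cyclic permutation is also allowed. For $\FFFL(w)$ we work with finite lists of words, measured by total length, and also allow a word $uv$ to be replaced by the two words $u$ and $v$. The last list must consist of empty words, so every word that occurs is null.

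Maximizing over null words of length at most $n$ turns each of these quantities into a function of $n$. A presentation is \emph{fattened} by adjoining a generator that represents the identity, together with a standard finite list of short relators involving it \cite{GR05}. Up to $\simeq$, the functions $\GL$ and $\DGL$ are the same for all fat finite presentations of a group. The other functions are the same for all finite presentations.

An \emph{expression} for $w\in F(X)$ over $\mathcal R$ is an equality $w=\prod_{i=1}^k u_ir_i^{\pm1}u_i^{-1}$ in $F(X)$ with $r_i\in\mathcal R$. Its \emph{area} is $k$ and its \emph{reach} is $\max_i|u_i|$.

\begin{lemma}\label{lem:vk}
Let $\ell$ be the greatest length of a relator. If a word $w$ has an expression of area $k$ and reach $D$, then it has a diagram of area at most $k$ and diameter at most $2(D+\ell+|w|)$. If it has a diagram of diameter $D$, then it has an expression of reach at most $D+\ell$.
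\end{lemma}

\begin{proof}
This comes from the usual proof of van Kampen's Lemma \cite[Chapter~V]{LS}. Begin with a wedge of $k$ lollipops and fold until the boundary word is reduced. Each fold identifies two edges or removes a subdiagram attached at one vertex. Neither operation increases area or distances from the base vertex. Then attach trees to recover $w$. For the converse, cut the diagram along a geodesic spanning tree.
\end{proof}

\begin{theorem}[Gersten--Riley]\label{thm:GR}
Suppose that $f(n),g(n)\ge n+2$, and that every null word of length at most $n$ has a diagram with both area at most $f(n)$ and diameter at most $g(n)$. Then
\begin{enumerate}
\item $\FL\preceq g\log f$ \textup{\cite{GR02}};
\item after fattening the presentation, $\GL\preceq g+\log f$ \textup{\cite{GR05}}.
\end{enumerate}
\end{theorem}

\subsection{Corridors in RAAGs}

The RAAG $A_\Gamma$ of a simplicial graph $\Gamma$, which may be infinite, is generated by the vertices, with adjacent vertices commuting. The set $\st(v)$ consists of $v$ and its neighbors. The next lemma is standard.

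\begin{lemma}\label{lem:corridor}
A non-empty word representing $1$ in $A_\Gamma$ has a subword $v^{\epsilon}qv^{-\epsilon}$, where $\epsilon=\pm1$ and every vertex occurring in $q$ is adjacent to $v$.
\end{lemma}

\begin{proof}
The corridors in a diagram pair off the letters of the word. Choose a pair $v^{\epsilon},v^{-\epsilon}$ enclosing a shortest subword $q$. Every corridor that starts in $q$ ends outside $q$, and so crosses the chosen $v$-corridor.
\end{proof}

\section{The electrostatic model and filling length}\label{sec:charges}

Let $1\to\Z^k\to\widetilde G\to G\to1$ be a central extension, where $G=\langle X\mid\mathcal R\rangle$ is finitely presented. Choose a lift of each generator. A null word $w$ then evaluates in $\widetilde G$ to a vector $Q(w)\in\Z^k$, its \emph{charge}. Charge is additive and is unchanged by conjugation. It is the signed sum of the charges of the 2-cells in any diagram for $w$. Let
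\[
\nu(L)\ =\ \#\{\,Q(w)\ :\ w\text{ is null and }|w|\le L\,\}.
\]

\begin{proposition}\label{prop:count}
Let $\kappa\ge1$ be an upper bound for $\|Q(r)\|$ over $r\in\mathcal R$. For every null word $w$,
\[
\|Q(w)\|\le\kappa\Area(w)\qquad\text{and}\qquad\|Q(w)\|\le\kappa\,\nu(\FFFL(w)).
\]
\end{proposition}

\begin{proof}
The first inequality follows from additivity. For the second, take a sequence of lists realizing $L=\FFFL(w)$. The total charge of a list is the charge of the concatenation of its words, which is a null word of length at most $L$. Applying a relator changes the total charge by a vector of norm at most $\kappa$, and the other operations do not change it. So its norm goes from $\|Q(w)\|$ to $0$ in jumps of at most $\kappa$, and takes at least $\|Q(w)\|/\kappa$ values.
\end{proof}

The first inequality is the familiar one of Baumslag, Miller and Short \cite{BMS}. The second adapts the argument of Gersten and Gromov that bounds area by an exponential of filling length (see \cite{Gromov,Riley}). That argument counts words, and here we count only their charges.

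\section{The subgroup $G$ of the mapping torus $M_\sigma$}\label{sec:G}

\subsection{The graph $\Gamma$ and its automorphism $\sigma$}

Let
\[
B=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad m=10^4,\qquad T=\R^2/m\Z^2 .
\]
The matrix $B$ acts on the torus $T$ by a homeomorphism. Each of $B^{\pm1}$ increases sup-norms by a factor of at most $3$.

A \emph{tile} is a pair $v=(\xi,i)\in(\Z/m\Z)^2\times\Z$. Its \emph{layer} is $p(v)=i$, its \emph{support} is the parallelogram $B^i(\xi+[0,1]^2)\subset T$, and its \emph{marked point} is $B^i\xi$. The supports of the tiles in any one layer cover $T$.

The vertex set $V$ of $\Gamma$ consists of the tiles and one more vertex $o$. Distinct tiles are adjacent when their layers differ by at most $1$ and their supports meet. The neighbors of $o$ are the tiles $(0,i)$ for $i\in\Z$. The map $\sigma$ that fixes $o$ and sends $(\xi,i)$ to $(\xi,i+1)$ is an automorphism of $\Gamma$. It has finitely many orbits of vertices, edges and triangles. Let $\Gamma_N$ be the finite full subgraph on $o$ and the tiles with $|p(v)|\le N$.

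The \emph{layer} $p(e)$ of an edge $e$ is the least layer of a tile that is an endpoint of $e$. So $p(e)\in\{p(v)-1,p(v)\}$ whenever the tile $v$ is an endpoint of $e$. The \emph{weight} of $e$ is $|p(e)|+1$.

Each oriented edge $e$ has a \emph{displacement} $d(e)\in\Z^2$. It is zero if $o$ is an endpoint. If $e$ runs from a tile $u$ to a tile $v$, lift their supports to parallelograms in $\R^2$ that meet. Then $d(e)$ is the vector from the lifted marked point of $u$ to that of $v$. This is well defined: after applying a power of $B$ both parallelograms have diameter at most $3$, so the pair of lifts is unique up to translation. We have $d(e^{-1})=-d(e)$ and $d(\sigma e)=Bd(e)$. Extend $d$ additively to edge-paths.

\begin{lemma}\label{lem:graph}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item Every closed path of length at most $6$ has displacement $0$.
\item Some closed path $\gamma_*$ through tiles of layer $0$ has displacement $(m,0)$.
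\item Let $|i-j|=1$, and let $\Gamma'$ be the full subgraph on $o$ and the layers $i$ and $j$. Every closed path at $o$ in $\Gamma'$ can be homotoped across triangles of $\Gamma'$, keeping its basepoint, to a path that avoids layer $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut the path at its visits to $o$. It is enough to consider a path of length at most $6$ through tiles, whose first and last tiles have the same marked point. Applying a power of $\sigma$, we may assume that it starts in layer $0$. Its displacement lies in $m\Z^2$ and has norm at most $6\cdot2\cdot3^6<m$, so it is zero.

(2) Visit the tiles $((k,0),0)$ for $k=0,\dots,m$.

(3) First reroute every edge between $o$ and $(0,i)$ through $(0,j)$. Next reroute every edge between two tiles of layer $i$ through a tile of layer $j$ that contains a common point of their supports. Now each visit to layer $i$ has the form $v,u,v'$, with $v$ and $v'$ in layer $j$. The tiles of layer $j$ adjacent to $u$ cover the connected support of $u$ by finitely many closed sets, so they span a connected subgraph. Replace $v,u,v'$ by a path in that subgraph. This is a homotopy across a fan of triangles at $u$.
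\end{proof}

For $z\in\Z^2$, let $\cost(z)$ be the least total weight of a finite list of oriented edges whose displacements sum to $z$. It is finite, since $(1,0)$ and $(0,1)$ are displacements. It is also subadditive, and $\cost(-z)=\cost(z)$.

\begin{lemma}\label{lem:partitions}
The number of vectors of cost at most $n$ is $e^{O(\sqrt n)}$.
\end{lemma}

\begin{proof}
There is $k$ such that at most $k$ oriented edges have any given weight. Color the oriented edges with $k$ colors so that edges of equal weight get different colors. A multiset of oriented edges of total weight at most $n$ is then determined by $k$ partitions of integers at most $n$. By the classical bound $e^{\pi\sqrt{2n/3}}$ on the number of partitions of $n$, there are $e^{O(\sqrt n)}$ of these.
\end{proof}

\subsection{The group $G$ and its charges}

Regard $\sigma$ as an automorphism of $A_\Gamma$, and form the mapping torus
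\[
M_\sigma\ =\ \langle\,A_\Gamma,\,t\ \mid\ tvt^{-1}=\sigma(v)\text{ for all }v\in V\,\rangle .
\]
Let $\chi:M_\sigma\to\Z$ send $t$ and every vertex to $1$. Our group is
\[
G\ =\ \ker\chi\ =\ \{\,gt^{-\chi(g)}\ :\ g\in A_\Gamma\,\}.
\]
When $z\in\Z^2$ is used as an element of a multiplicative group we write it as $\langle z\rangle$.

\begin{lemma}\label{lem:extension}
There is an extension $1\to\Z^2\to\widetilde M\to M_\sigma\to1$, with lifts of $t$ and of the vertices (denoted by the same letters), such that:
\begin{enumerate}
\item $g\langle z\rangle g^{-1}=\langle B^{\chi(g)}z\rangle$ for all $g\in\widetilde M$ and $z\in\Z^2$;
\item $tvt^{-1}=\sigma(v)$ for all $v\in V$;
\item if $e$ is an edge from $u$ to $v$, then $u$ commutes with $\langle d(e)\rangle v\langle-d(e)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the universal cover of the Salvetti complex of $A_\Gamma$. It is contractible by \cite{CD}, applied to the finite full subgraphs of $\Gamma$. For $g\in A_\Gamma$ and adjacent $u,v$, let $(g;u,v)$ be the oriented square whose boundary reads $uvu^{-1}v^{-1}$ from $g$. Define a cochain by
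\[
\eta(g;u,v)=B^{\chi(g)}(B-I)^2d(u,v).
\]
The boundary of the 3-cube at $g$ spanned by $u,v,w$ is the sum of $(gu;v,w)-(g;v,w)$ over the cyclic permutations of $u,v,w$. On it, $\eta$ takes the value
\[
B^{\chi(g)}(B-I)^3\bigl(d(v,w)+d(w,u)+d(u,v)\bigr),
\]
which is zero by Lemma~\ref{lem:graph}(1). So $\eta$ is a cocycle.

Let $J=\ker(F(V)\to A_\Gamma)$. For $r\in J$, let $q(r)$ be the value of $\eta$ on a 2-chain bounded by the loop that reads $r$ from $1$. As $Y$ is contractible, this defines a homomorphism $q:J\to\Z^2$. It satisfies $q(grg^{-1})=B^{\chi(g)}q(r)$. Checking on conjugates of the defining commutators shows that $q(\sigma r)=Bq(r)$.

Form $\Z^2\rtimes F(V)$, with every vertex acting as $B$. The subgroup $J$ centralizes $\Z^2$. So $\{\langle-q(r)\rangle r:r\in J\}$ is a normal subgroup that meets $\Z^2$ trivially. The quotient $\widetilde A$ is an extension of $A_\Gamma$ by $\Z^2$, and $B$ and $\sigma$ together induce an automorphism of it. Let $\widetilde M=\widetilde A\rtimes\langle t\rangle$, with $t$ acting by that automorphism. Then (1) and (2) hold.

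For (3), put $z=(I-B)d(e)$, so that $\langle d(e)\rangle v\langle-d(e)\rangle=\langle z\rangle v$. Then
\[
u\,(\langle z\rangle v)\,u^{-1}(\langle z\rangle v)^{-1}=\langle Bz\rangle\,uvu^{-1}v^{-1}\langle-z\rangle=\bigl\langle(B-I)z+(B-I)^2d(e)\bigr\rangle=1.\qedhere
\]
\end{proof}

By (1), the preimage $\widetilde G$ of $G$ in $\widetilde M$ is a central extension of $G$ by $\Z^2$.

We now define a finite alphabet $X$ and a map $X\to\widetilde G$. Composing with the projection gives a map $X\to G$. Orient each edge $e$ of layer $0$ so that it starts at a tile $u$ of layer $0$, and let $v$ be its other end. The letters and their values are
\[
s=ot^{-1},\qquad x_e=u\,\langle d(e)\rangle v^{-1}\langle-d(e)\rangle,\qquad y_e=\langle d(e)\rangle v^{-p(v)}t^{p(v)},
\]
where $y_e$ is included only when $v$ is a tile. Every word on $X$ that represents $1$ in $G$ now has a charge $Q\in\Z^2$.

Every oriented edge of $\Gamma$ is uniquely $(\sigma^je)^{\pm1}$ with $e$ as above. Define a multiplicative map $\theta$ from edge-paths to $F(X)$, respecting inverses, by
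\begin{equation}\label{eq:theta}
\theta(\sigma^je)=\begin{cases}x_e^{\,j}\,y_e&\text{if $v$ is a tile,}\\ x_e^{\,j}\,s^j&\text{if }v=o.\end{cases}
\end{equation}
An edge of layer $j$ is sent to a word of length at most $2|j|+1$.

Define elements of $\widetilde G$ by $P(o)=1$ and $P(v)=v^{-p(v)}t^{p(v)}$ for tiles $v$. For a tile $v$ we then have
\begin{equation}\label{eq:P}
P(\sigma^jv)=t^{\,j}\,v^{-j-p(v)}\,t^{p(v)}.
\end{equation}

\begin{lemma}\label{lem:theta}
If $\gamma$ is a path from $u$ to $v$, then $\theta(\gamma)$ represents $P(u)^{-1}P(v)\langle d(\gamma)\rangle$ in $\widetilde G$. In particular, if $\gamma$ is closed, then $\theta(\gamma)$ is null in $G$ and has charge $d(\gamma)$.
\end{lemma}

\begin{proof}
As $\Z^2$ is central in $\widetilde G$, it suffices to check the edges $\sigma^je$ in \eqref{eq:theta}. Let $e$ run from $u$ to $v$. If $v$ is a tile, then Lemma~\ref{lem:extension} and \eqref{eq:P} give
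\[
x_e^{\,j}y_e=u^j\langle d(e)\rangle v^{-j-p(v)}t^{p(v)}=P(\sigma^ju)^{-1}\langle B^jd(e)\rangle P(\sigma^jv).
\]
If $v=o$, then $d(e)=0$, and $o$ commutes with $u$ and $t$. So $x_e^{\,j}s^j=u^jt^{-j}=P(\sigma^ju)^{-1}$.
\end{proof}

\subsection{Filling the words $\theta(\gamma)$}

\begin{lemma}\label{lem:fill}
There are a finite set $\mathcal R_0$ of null words and a constant $C_0$ with the following property. If $\gamma$ is a closed path of length $k$ in $\Gamma_N$, then $\theta(\gamma)$ has an expression over $\mathcal R_0$ of area at most $kC_0^{N+1}$ and reach at most $C_0(N+1)$.
\end{lemma}

\begin{proof}
We treat triangles first. Choose a triangle $\tau$ in each $\sigma$-orbit, and read it starting from $o$ if it contains $o$. Let $r_j=\theta(\sigma^j\tau)$ if $o\notin\tau$, and $r_j=s^j\theta(\sigma^j\tau)s^{-j}$ if $o\in\tau$. By \eqref{eq:theta}, $r_j$ is a product of three powers $x_e^{\pm j}$ and some words that do not depend on $j$. So in $F(X)$ we have
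\[
r_j=f_1^{\,j}f_2^{\,j}f_3^{\,j}f_0
\]
for words $f_0,\dots,f_3$ independent of $j$. Every $r_j$ is null. Taking $j=0,1,-1$ shows that $f_0$, $f_1f_2f_3$ and $[f_1,f_2]$ are null. Put these words into $\mathcal R_0$. We can reduce $r_j$ by deleting $f_0$, replacing each $f_3$ by $f_2^{-1}f_1^{-1}$, and commuting $f_1$ with $f_2$. Therefore the image under $\theta$ of any triangle of $\Gamma_N$, read from any of its vertices, has an expression of area $O((N+1)^2)$ and reach $O(N+1)$.

For each tile $v$ choose a path $\zeta_v$ from $o$ to $v$ whose tiles all lie in the layer of $v$, and do so $\sigma$-equivariantly. Let $\zeta_o$ be trivial. These paths have bounded length. For an edge $e$ from $u$ to $v$ put $\bar e=\theta(\zeta_ue\zeta_v^{-1})$. Put $\bar e$ into $\mathcal R_0$ for each edge $e$ of $\Gamma_0$.

Now let $N\ge1$, and let $e$ be an edge of $\Gamma_N$ that is not in $\Gamma_{N-1}$. The tiles of $\zeta_ue\zeta_v^{-1}$ lie in the layers $N,N-1$ or in the layers $-N,-N+1$. By Lemma~\ref{lem:graph}(3), this path can be homotoped into $\Gamma_{N-1}$. Up to the action of $\sigma$, only finitely many such homotopies are needed. So there is a constant $k_0$, independent of $e$ and $N$, such that in $F(X)$
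\[
\bar e\ =\ \Bigl(\prod_{i}\theta(\lambda_i)\,\theta(\tau_i)\,\theta(\lambda_i)^{-1}\Bigr)\prod_{l}\bar e_l .
\]
Here each product has at most $k_0$ factors, the $\tau_i$ are triangles of $\Gamma_N$, the $\lambda_i$ are paths of length at most $k_0$ in $\Gamma_N$, and the $e_l$ are oriented edges of $\Gamma_{N-1}$.

The factors $\bar e_l$ are not conjugated, so reach does not accumulate when we iterate this formula. By induction, for every edge $e$ of $\Gamma_N$ the word $\bar e$ has an expression of reach $O(N+1)$ and area at most $a_N$, where $a_0=1$ and $a_N\le k_0a_{N-1}+O(N^2)$.

Finally, if $\gamma=e_1\cdots e_k$ is based at $v$, then $\theta(\gamma)=\theta(\zeta_v)^{-1}\bar e_1\cdots\bar e_k\,\theta(\zeta_v)$.
\end{proof}

\subsection{Routes}\label{sec:routes}

Routes will let us carry out the cancellations of Lemma~\ref{lem:corridor} inside $G$.

A \emph{state} is a pair $(h,c)\in\Z\times V$. We call $h$ the \emph{height} and $c$ the \emph{guide}. A \emph{route} is a finite sequence of transitions between states, each of one of two kinds.
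\begin{itemize}
\item A \emph{turn} along an edge $e$ from $c$ to $c'$ goes from $(h,c)$ to $(h,c')$. Its \emph{layer} is $p(e)$. Its \emph{weight} is that of $\sigma^he$, namely $|h+p(e)|+1$.
\item A \emph{step} reading $v^\epsilon$, where $v\in\st(c)$ and $\epsilon=\pm1$, goes from $(h,c)$ to $(h+\epsilon,c)$. We call $v$ its \emph{letter}.
\end{itemize}
The \emph{word} of a route is the word on $V$ read by its steps. A route is \emph{closed} if it goes from $(0,o)$ to $(0,o)$ and its word represents $1$ in $A_\Gamma$.

Write $\theta_h(\gamma)=\theta(\sigma^h\gamma)$. For $v\in\st(c)$, let $\overline{cv}$ be the edge from $c$ to $v$, or the trivial path if $c=v$. Put $\iota(o)=s$, and $\iota(v)=1$ for tiles $v$. Define $\Theta(\pi)\in F(X)$ to be the product, along the route $\pi$, of
\begin{equation}\label{eq:Theta}
\theta_h(e)\ \text{ for each turn,}\qquad\theta_h(\overline{cv})\,\iota(v)^\epsilon\,\theta_{h+\epsilon}(\overline{cv})^{-1}\ \text{ for each step.}
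\end{equation}
To \emph{translate} a route by $k$, add $k$ to all heights and apply $\sigma^{-k}$ to all guides, letters and edges. This changes neither $\Theta$ nor the weights of the turns.

\begin{lemma}\label{lem:routes}
Let $\pi$ be a route from $(h,c)$ to $(h',c')$ with word $g$.
\begin{enumerate}
\item In $G$, the word $\Theta(\pi)$ represents $P(\sigma^hc)^{-1}\,t^hgt^{-h'}P(\sigma^{h'}c')$.
\item If the guide $c$ of a step is a tile, then its contribution to $\Theta$ has length at most $3$ and is independent of the height. The contribution is trivial if the letter is $c$.
\item If $\pi$ has no turns and $c=o$, then $\Theta(\pi)=s^{-h}\psi(g)s^{h'}$. Here $\psi$ is the homomorphism of free groups with $\psi(o)=1$ and $\psi((0,i))=s^{-i}x_{e_0}s^i$, where $e_0$ is the edge from $(0,0)$ to $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula is compatible with concatenation and reversal of routes. It holds for turns by Lemma~\ref{lem:theta}. By \eqref{eq:Theta}, it remains to check a step that reads $v$ with guide $v$. If $v=o$ the formula gives $ot^{-1}=s$. If $v$ is a tile it gives $1$, by \eqref{eq:P}.

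(2) Take $\epsilon=1$. The contribution is trivial if $v=c$. Otherwise, by \eqref{eq:theta}, it is one of
\[
(x_e^{\,j}y_e)(x_e^{\,j+1}y_e)^{-1}=x_e^{-1},\qquad(x_e^{\,j}y_e)^{-1}(x_e^{\,j+1}y_e)=y_e^{-1}x_ey_e,\qquad(x_e^{\,j}s^j)\,s\,(x_e^{\,j+1}s^{j+1})^{-1}=x_e^{-1},
\]
and only $j$ depends on the height. Steps with $\epsilon=-1$ contribute the inverses.

(3) A step reading $o^\epsilon$ contributes $s^\epsilon$. A step reading $(0,i)^\epsilon$ from height $h$ contributes $s^{-h-i}x_{e_0}^{\epsilon}s^{h+i+\epsilon}$.
\end{proof}

For a route $\pi$ that starts at $(0,o)$, let $|\pi|$ be the number of steps and $E(\pi)$ the total weight of the turns. List, in order of occurrence, the layers $p_1,p_2,\dots$ of the turns and of those letters that are tiles. Put $p_0=0$ and $\Lambda(\pi)=\sum_i|p_i-p_{i-1}|$. The \emph{size} of $\pi$ is
\[
S(\pi)=|\pi|+E(\pi)+\Lambda(\pi).
\]
An initial segment of $\pi$ has size at most $S(\pi)$.

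\begin{lemma}\label{lem:length}
If $\pi$ starts at $(0,o)$, then $|\Theta(\pi)|\le4S(\pi)$.
\end{lemma}

\begin{proof}
The turns contribute at most $2E(\pi)$. Each step whose guide is a tile contributes at most $3$.

The remaining steps fall into maximal runs with guide $o$. Consider such a run, with $k$ steps, from height $h$ to height $h'$. Let $i_0$ be the layer of the turn just before it, or $0$ if the run begins the route. Let $i_1,\dots,i_l$ be the layers of its tile letters, and put $\lambda=\sum_{j=1}^l|i_j-i_{j-1}|$. If $l=0$ the run contributes at most $k$. Otherwise, by Lemma~\ref{lem:routes}(3), it contributes at most
\[
|h+i_1|+\sum_{j=2}^{l}|i_j-i_{j-1}|+l+|h'+i_l|\ \le\ 2\bigl(|h+i_0|+\lambda+k\bigr).
\]
Over all runs, the terms $|h+i_0|$ sum to at most $E(\pi)$ and the terms $\lambda$ to at most $\Lambda(\pi)$. So $|\Theta(\pi)|\le3|\pi|+4E(\pi)+2\Lambda(\pi)$.
\end{proof}

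\subsection{Discharging along a corridor}

The next lemma is the heart of the proof. It cancels a pair of letters, and pays for any charge released with a drop in $E$.

\begin{lemma}\label{lem:discharge}
Let $\pi$ be a closed route of size $S$ with $|\pi|>0$. There are a closed route $\pi'$ and a number $\omega\ge0$ such that:
\begin{enumerate}
\item $|\pi'|=|\pi|-2$, \ $E(\pi')\le E(\pi)-\omega+8$, \ and $\Lambda(\pi')\le\Lambda(\pi)+12$;
\item $\Theta(\pi)\Theta(\pi')^{-1}$ is a product in $F(X)$ of at most $2S$ elements $u\,\theta(\gamma)u^{-1}$, where $|u|\le8S+80$ and $\gamma$ is a closed path of length at most $S+6$ in $\Gamma_{S+1}$;
\item the charge of $\Theta(\pi)\Theta(\pi')^{-1}$ has cost at most $43\,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a subword $v^\epsilon qv^{-\epsilon}$ of the word of $\pi$ as in Lemma~\ref{lem:corridor}. Let $\rho$ be the subroute that begins with the step reading $v^\epsilon$ and ends with the step reading $v^{-\epsilon}$. Say it goes from $(h,c)$ to $(h',c')$. The vertices $c$ and $c'$, and all letters of $\rho$, lie in $\st(v)$. We will replace $\rho$ by a route $\rho'$ between the same states that has word $q$ and at most two turns.

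\medskip
\noindent\textbf{I. Choosing which turns to discard.}
If $v$ is a tile, call a tile \emph{near} when its layer is within $2$ of $p(v)$. If $v=o$, call every tile near. The vertex $o$ is never near. In either case, if $u$ is a tile in $\st(v)$, then every tile in $\st(u)$ is near. Call a turn of $\rho$ \emph{near} when its edge has a near endpoint.

We claim that the letter of any step of $\rho$ that precedes all the near turns lies in $\st(c)$. If $c$ is a tile, then the first turn, if there is one, is near. So such a step has guide $c$. If $c=o$, then the guide of such a step is not near. So either its letter is $o$, or its letter is a tile and its guide is $o$. This proves the claim. Symmetrically, the letter of any step that follows all the near turns lies in $\st(c')$.

There are three cases.
\begin{itemize}
\item \emph{There is no near turn.} Then either $\rho$ has no turns or $c=c'=o$. Either way $c=c'$. Discard all the turns.
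\item \emph{There is exactly one near turn.} The turns of $\rho$ trace a path from $c$ to $c'$, and no interior vertex of this path is near. By symmetry assume that $c$ is near. If the path has more than one edge, then neither its second vertex nor $c'$ is near, so both equal $o$. Whatever the length of the path, the near turn is therefore along $\overline{cc'}$. Keep it and discard the other turns.
\item \emph{There are at least two near turns.} Replace the first by a turn along $\overline{cv}$ and the last by a turn along $\overline{vc'}$, omitting either if its path is trivial. Discard all the other turns, near or not.
\end{itemize}
By the claim, in each case the result is a route from $(h,c)$ to $(h',c')$ with the same word as $\rho$. Delete its first and last steps, and shift the heights in between by $-\epsilon$. This is $\rho'$. Let $\pi'$ be $\pi$ with $\rho'$ in place of $\rho$, and let $\omega$ be the total weight of the discarded turns.

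A replacement in the third case changes the layer of a turn by at most $3$. Indeed, if $v$ is a tile, then the old layer lies in $[p(v)-3,p(v)+2]$ and the new one in $[p(v)-1,p(v)]$. If $v=o$, then the old and new edges share the tile $c$ or the tile $c'$.

So each turn of $\rho'$ weighs at most $4$ more than the turn it came from. Also, the list of layers for $\pi'$ is obtained from that for $\pi$ by deleting terms and changing at most two terms by at most $3$ each. This proves (1).

\medskip
\noindent\textbf{II. Comparing both routes with the route guided by $v$.}
Let $\rho$ have $k$ steps. Let the $i$-th have guide $c_i$ and letter $v_i$, and go from height $h_{i-1}$ to height $h_i$. Let $\tau_0,\dots,\tau_k$ be the paths traced by the turns before, between and after the steps. Put
\[
\beta_0=\overline{cv},\qquad\beta_i=\overline{c_iv_i}\;\overline{v_iv}\quad(1\le i\le k),\qquad\beta_{k+1}=\overline{c'v}.
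\]
For $0\le i\le k$, the path $\gamma_i=\beta_i^{-1}\tau_i\beta_{i+1}$ is closed.

Let $z_i$ be the contribution that the $i$-th step would make if its guide were $v$. By \eqref{eq:Theta}, its actual contribution is $\theta_{h_{i-1}}(\beta_i)\,z_i\,\theta_{h_i}(\beta_i)^{-1}$. Therefore, in $F(X)$,
\begin{equation}\label{eq:straighten}
\Theta(\rho)=\theta_h(\beta_0)\ \theta_{h_0}(\gamma_0)\,z_1\,\theta_{h_1}(\gamma_1)\cdots z_k\,\theta_{h_k}(\gamma_k)\ \theta_{h'}(\beta_{k+1})^{-1}.
\end{equation}
Deleting the factors $\theta_{h_i}(\gamma_i)$ leaves $\theta_h(\overline{cv})\,z_1\cdots z_k\,\theta_{h'}(\overline{c'v})^{-1}$.

The same construction applies to $\rho'$, and it leaves the same element of $F(X)$. This is because, by Lemma~\ref{lem:routes}(2) and (3), the routes without turns from $(h,v)$ to $(h',v)$ that read $v^\epsilon qv^{-\epsilon}$ and $q$ have the same image under $\Theta$.

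Delete the factors $\theta_{h_i}(\gamma_i)$ from $\Theta(\pi)$ one at a time, from right to left. Each deletion splits off a conjugate $u\,\theta(\sigma^{h_i}\gamma_i)u^{-1}$ on the left. By \eqref{eq:straighten}, $u=\Theta(\pi_i)\theta_{h_i}(\beta_i)$ for an initial segment $\pi_i$ of $\pi$. Do the same for $\pi'$. This writes $\Theta(\pi)\Theta(\pi')^{-1}$ as a product of $(k+1)+(k-1)\le2S$ conjugates.

All heights involved have absolute value at most $|\pi|$. All tiles involved have layers of absolute value at most $\Lambda(\pi)+1$. So the paths $\sigma^{h_i}\beta_i$ and $\sigma^{h_i}\gamma_i$ lie in $\Gamma_{S+1}$. Each $\gamma_i$ has length at most $S+6$. By (1) we have $S(\pi')\le S+18$, so Lemma~\ref{lem:length} gives $|u|\le4(S+18)+2(2S+3)$. This proves (2).

\medskip
\noindent\textbf{III. Accounting for the charge.}
By Lemma~\ref{lem:theta}, the charge of each of these conjugates is the displacement of its closed path. The closed paths arising from $\rho'$ have length at most $6$. They carry no charge, by Lemma~\ref{lem:graph}(1).

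Consider a closed path $\sigma^{h_i}\gamma_i$ arising from $\rho$. Call its edges \emph{paid} if they come from discarded turns, and let $\omega_i$ be the total weight of the paid edges. Then $\sum_i\omega_i=\omega$. At most six edges are unpaid: at most four from $\beta_i$ and $\beta_{i+1}$, and at most two from turns that were kept or replaced.

Cut the path cyclically at its visits to $o$, if it has any, into closed pieces. A piece with no paid edge has length at most $6$, and so has displacement $0$. In any other piece, consecutive edges share a tile, so their weights differ by at most $1$. Each unpaid edge in such a piece is at most six places from a paid edge, so its weight is at most $\omega_i+6\le7\omega_i$. Hence
\[
\cost\bigl(d(\sigma^{h_i}\gamma_i)\bigr)\le\omega_i+6\cdot7\,\omega_i=43\,\omega_i .
\]
Summing over $i$ proves (3).
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:gallery}}

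As $\Gamma$ is connected, every word $g$ on $V$ is the word of a route $\pi$ from $(0,o)$ to $(\chi(g),o)$. By Lemma~\ref{lem:routes}(1), $\Theta(\pi)$ represents $gt^{-\chi(g)}$. Every element of $G$ has this form, so $X$ generates $G$.

For each $x\in X^{\pm1}$, fix such a route $\pi_x$ with $\Theta(\pi_x)=x$ in $G$. Let $\mathcal R$ be the finite set consisting of $\mathcal R_0$ and the words $x\,\Theta(\pi_x)^{-1}$.

\begin{proposition}\label{prop:main}
There is $C>1$ such that every word $w$ of length $n\ge1$ on $X$ that represents $1$ in $G$ satisfies the following.
\begin{enumerate}
\item It has an expression over $\mathcal R$ of area at most $C^n$ and reach at most $Cn$.
\item Its charge has cost at most $Cn$.
\end{enumerate}
In particular, $G=\langle X\mid\mathcal R\rangle$.
\end{proposition}

\begin{proof}
Let $w=x_1\cdots x_n$. Concatenate suitable translates of $\pi_{x_1},\dots,\pi_{x_n}$ to get a route $\pi^0$ from $(0,o)$ to some state $(h,o)$. Then $\Theta(\pi^0)=\Theta(\pi_{x_1})\cdots\Theta(\pi_{x_n})$. So $w\,\Theta(\pi^0)^{-1}$ has an expression of area $n$ and reach $O(n)$, and its charge has cost $O(n)$.

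If $g$ is the word of $\pi^0$, then $gt^{-h}=1$ in $M_\sigma$. Hence $h=0$ and $g=1$ in $A_\Gamma$, so $\pi^0$ is closed.

Translation preserves weights, so $|\pi^0|$ and $E(\pi^0)$ are $O(n)$. In a piece of $\pi^0$ that starts at height $k$, all layers are within a constant of $-k$. The starting heights of consecutive pieces differ by a bounded amount. So $\Lambda(\pi^0)=O(n)$ as well.

Apply Lemma~\ref{lem:discharge} repeatedly to get closed routes $\pi^0,\pi^1,\dots,\pi^l$, where $l=|\pi^0|/2$, and numbers $\omega^1,\dots,\omega^l$. By part (1) of that lemma, all these routes have size $O(n)$, and
\begin{equation}\label{eq:budget}
\omega^1+\dots+\omega^l+E(\pi^l)\ \le\ E(\pi^0)+8l\ =\ O(n).
\end{equation}
The route $\pi^l$ consists of turns at height $0$. So $\Theta(\pi^l)=\theta(\gamma)$ for a closed path $\gamma$ whose edges have total weight $E(\pi^l)$. Its charge therefore has cost at most $E(\pi^l)$. Now Lemma~\ref{lem:discharge}(3) and \eqref{eq:budget} give (2).

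By Lemma~\ref{lem:discharge}(2), $\Theta(\pi^0)$ is a product of $O(n^2)$ elements $u\,\theta(\gamma)u^{-1}$. In each of them $|u|=O(n)$, and $\gamma$ is a closed path of length $O(n)$ in some $\Gamma_N$ with $N=O(n)$. Applying Lemma~\ref{lem:fill} to each gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gallery}]
By Proposition~\ref{prop:main}(1) and Lemma~\ref{lem:vk}, null words of length $n$ have diagrams with both area at most $C^n$ and diameter $O(n)$. So $\Area(n)\preceq2^n$ and $\IDiam(n)\simeq n$. Theorem~\ref{thm:GR} gives $\GL(n)\simeq n$ and $\FL(n)\preceq n^2$.

For the lower bounds, take $\gamma_*$ from Lemma~\ref{lem:graph}(2) and put $w_j=\theta(\sigma^j\gamma_*)$ for $j\ge1$. This is a null word of length $O(j)$. By Lemma~\ref{lem:theta} its charge is $B^jd(\gamma_*)$, which has norm at least $2^j$. By Proposition~\ref{prop:main}(2) and Lemma~\ref{lem:partitions}, there is $C'$ with $\nu(L)\le e^{C'\sqrt L}$ for all $L\ge1$. So Proposition~\ref{prop:count} gives
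\[
2^j\le\kappa\Area(w_j)\qquad\text{and}\qquad2^j\le\kappa\exp\bigl(C'\sqrt{\FFFL(w_j)}\bigr).
\]
Thus $\Area(n)\succeq2^n$ and $\FFFL(n)\succeq n^2$. Since $\FFFL\le\FFL\le\FL\simeq\DGL$, all four of these functions are quadratic.
\end{proof}

\section{The mapping tori $H_1$ and $H_2$}\label{sec:H}

From here on, $a,b,c,x,y,t$ are the generators introduced before Theorem~\ref{thm:free}. Fix $r\in\{1,2\}$ and let
\[
N_r=\langle\,K_r,\,x,\,y\ \mid\ [x^{a^k},y]=1\text{ for all }k\in\Z\,\rangle .
\]
Let $\Phi$ be the automorphism of $N_r$ that fixes $K_r$ and $y$ and sends $x$ to $x^a$. In $H_r$ we have $[x,y]^{t^k}=[x^{a^k},y]$. So $H_r$ is the mapping torus of $\Phi$, with $g^t=\Phi(g)$ for $g\in N_r$.

The kernel of the retraction $N_r\to K_r$ that kills $x$ and $y$ is a RAAG. Its generators are $x_g=gxg^{-1}$ and $y_g=gyg^{-1}$ for $g\in K_r$. Its defining relations say that $x_g$ commutes with $y_h$ whenever $g\in h\langle a\rangle$.

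\subsection{Powers of $a$}

Say that two words are \emph{$L$-connected} if moves take one to the other through words of length at most $L$. Let $\alpha_k$ be a shortest word on $a$ and $b$ that represents $a^k$. Binary expansion shows that $|\alpha_k|=O(\log(|k|+2))$.

\begin{lemma}\label{lem:K}
There is $C>1$ such that the following hold with $\lambda_1(n)=Cn$ and $\lambda_2(n)=C^n$.
\begin{enumerate}
\item Two words of length at most $n$ that represent the same element of $K_r$ are $\lambda_r(n)$-connected.
\item If a word of length at most $n$ represents $a^k$ in $K_r$, then $|k|\le2^{\lambda_r(n)}$ and the word is $\lambda_r(n)$-connected to $\alpha_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_1$ is asynchronously combable, and so has linear filling length (see \cite[Chapter~2]{Riley}). This gives (1) for $r=1$. The affine action of $K_1$ on $\R$ shows that a word of length $n$ can represent $a^k$ only if $|k|\le2^n$. So (2) holds for $r=1$ too.

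Now take a word of length $n$ in $K_2$ that represents an element of $K_1$. If it contains $c^{\pm1}$, then by Britton's Lemma it has a subword $c^{-1}uc$ or $cuc^{-1}$ in which $u$ is a word on $a,b$ representing some $b^j$, with $j$ even in the second case. Here $|j|\le|u|$, since $j$ is the exponent sum of $b$ in $u$. Convert $u$ to $b^j$ by the case $r=1$, and then remove the two letters $c^{\pm1}$. This at most doubles the length of the word. Repeating, we reach a word on $a,b$ of length at most $n2^n$ through words of length $O(n2^n)$. Both statements for $r=2$ now follow from those for $r=1$. (For (1), apply this to the product of one word with the inverse of the other.)
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
If $u$ is a word representing $a^k$ in $K_r$, then every expression for $[x^u,y]$ over the presentation of $H_r$ has reach at least $|k|$.
\end{lemma}

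\begin{proof}
Omitting the relation $[x,y]=1$ gives a mapping torus of $\widehat N=K_r*\langle x\rangle*\langle y\rangle$. In it, a conjugate of $[x,y]$ by a word of length at most $D$ is an $\widehat N$-conjugate of $[x^{a^j},y]$ for some $|j|\le D$. So an expression of reach $D$ shows that $[x^{a^k},y]=1$ in
\[
\langle\,K_r,\,x,\,y\ \mid\ [x^{a^j},y]=1\text{ for }|j|\le D\,\rangle .
\]
This is an HNN-extension of $K_r*\langle x\rangle$ with stable letter $y$. By Britton's Lemma, $x^{a^k}$ lies in the subgroup generated by the $x^{a^j}$ with $|j|\le D$. The conjugates of $x$ by elements of $K_r$ are a free basis of the subgroup they generate, so $|k|\le D$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Every null word $w$ of length $n\ge1$ in $H_r$ satisfies
\[
\FFL(w)=O(L)\quad\text{and}\quad\FL(w)=O\bigl(L+2^{\lambda_r(4n)}\bigr),\qquad\text{where }L=n^2+n\lambda_r(8n).
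\]
\end{lemma}

\begin{proof}
\textbf{I. Passing to the RAAG.}
Fix a shortest word $\widehat g$ for each $g\in K_r$. Consider a word $U=(z_1)_{g_1}\cdots(z_l)_{g_l}$ in the RAAG, where $z_i\in\{x,y\}^{\pm1}$. Encode it as
\[
W(U)=\widehat{g_1}\;z_1\;\widehat{g_1^{-1}g_2}\;z_2\cdots z_l\;\widehat{g_l^{-1}} .
\]
Call $U$ \emph{small} if $l\le n$ and $|\widehat{g_i}|\le2n$ for all $i$. In that case each hatted subword of $W(U)$ has length at most $4n$.

Shuffle the letters $t^{\pm1}$ of $w$ to the right-hand end, where they cancel. This replaces each $x^{\pm1}$ by $a^jx^{\pm1}a^{-j}$ for some $|j|\le n$, and passes through words of length $O(n^2)$. Then apply Lemma~\ref{lem:K}(1) to the subwords before, between and after the letters $x^{\pm1}$ and $y^{\pm1}$. We find that $w$ is $O(L)$-connected to $W(U)$, for a small word $U$ that represents $1$ in the RAAG.

By Lemma~\ref{lem:corridor}, $U$ can be reduced to the empty word by cancelling adjacent inverse letters and swapping adjacent commuting letters. Both operations preserve smallness. A cancellation is realized on $W(U)$ by one free reduction followed by Lemma~\ref{lem:K}(1). It remains to realize a swap.

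\medskip
\noindent\textbf{II. Sliding a loop.}
Let $W$ be a word on the generators of $N_r$, of length $O(n^2)$, with at most $n$ letters $x^{\pm1}$. Let $W^{(j)}$ be obtained from $W$ by replacing each $x^{\pm1}$ with $\alpha_j^{-1}x^{\pm1}\alpha_j$. If $|j|\le2^{\lambda_r(4n)}$, then $|\alpha_j|=O(\lambda_r(4n))$, so $|W^{(j)}|=O(L)$.

To pass from $W^{(j)}$ to $W^{(j+1)}$, append $tt^{-1}$ and permute cyclically to get $t^{-1}W^{(j)}t$. Shuffle $t^{-1}$ to the right and cancel it, which replaces each $x^{\pm1}$ by $a^{-1}x^{\pm1}a$. Then convert each subword $(a\alpha_j)^{\pm1}$ to $\alpha_{j+1}^{\pm1}$, using Lemma~\ref{lem:K}(1) for $K_1$. All of this can be reversed.

So for $|k|\le2^{\lambda_r(4n)}$ we can \emph{slide} between $W=W^{(0)}$ and $W^{(k)}$ through words of length $O(L)$. If cyclic permutation is not allowed, the same moves pass between $W$ and $t^kW^{(k)}t^{-k}$ through words of length $O(L)+2|k|$.

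\medskip
\noindent\textbf{III. Swapping.}
Since moves are reversible, we need only treat the swap of $x_g^{\epsilon}y_h^{\delta}$ to $y_h^{\delta}x_g^{\epsilon}$, where $g=ha^k$ and $\epsilon,\delta=\pm1$. Let $U$ and $U'$ be the words before and after the swap.

The word $W(U)$ contains $x^\epsilon uy^\delta$, where $u$ represents $a^{-k}$ and has length at most $4n$. By Lemma~\ref{lem:K}(2), $|k|\le2^{\lambda_r(4n)}$ and $u$ is $\lambda_r(4n)$-connected to $\alpha_k^{-1}$. Let $W'$ be $W(U)$ with that subword replaced by $uy^\delta u^{-1}x^\epsilon u$.

Slide from $W(U)$ to $W(U)^{(k)}$, and then rewrite
\[
\alpha_k^{-1}x^\epsilon\alpha_k\,u\,y^\delta\ \longrightarrow\ u\,x^\epsilon y^\delta\ \longrightarrow\ u\,y^\delta x^\epsilon\ \longrightarrow\ u\,y^\delta u^{-1}\,\alpha_k^{-1}x^\epsilon\alpha_k\,u .
\]
The middle arrow applies the relator $[x,y]$. The outer arrows use free moves and the connection between $u$ and $\alpha_k^{-1}$. The result is $W'^{(k)}$. Slide back to $W'$, and use Lemma~\ref{lem:K}(1) to convert $W'$ to $W(U')$.

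All words encountered have length $O(L)$. If cyclic permutation is not used, they have length $O(L)+2|k|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
In $K_1$ the word $b^{-n}ab^n$ represents $a^{2^n}$. In $K_2$ the conjugate of $a$ by $c^{-n}bc^n$ represents $a^{2^{2^n}}$. Both words have length $O(n)$. So Lemmas~\ref{lem:lower} and~\ref{lem:vk} give $\IDiam(n)\succeq2^n$ in $H_1$ and $\IDiam(n)\succeq2^{2^n}$ in $H_2$.

Since $\IDiam\preceq\FL$, Lemma~\ref{lem:upper} shows that these bounds are sharp for both $\IDiam$ and $\FL$. That lemma also gives $\FFL(n)\preceq n^2$ in $H_1$ and $\FFL(n)\preceq2^n$ in $H_2$. Finally, the general inequality $\FL(n)\preceq C^{\FFL(n)}$ forces $\FFL(n)\succeq2^n$ in $H_2$.
\end{proof}

\end{document}
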